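# Fractality of wave functions on graphs with loops: From the Cayley tree to hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fractal eigenfunction statistics predicted for the root of a finite Cayley tree does not require a tree. We treat the Anderson model with disorder $W$ on layered graphs of large connectivity $K$ with a free boundary. These include balls in hyperbolic lattices and trees with many arbitrary extra links inside each layer. For $K^{1/2}\ll W\ll K$, the spectral weight of the root is carried by eigenfunctions of intensity $N^{-\alpha}$, where $N$ is the number of sites and $\alpha=2-2\ln W/\ln K$ up to a correction of order $\ln\ln K/\ln K$. On planar lattices we obtain all positive moments at the root with this accuracy, and a matching bound on every eigenfunction in the central half of the band at each site far from the boundary.

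## I. Introduction

The extended states of a particle in a random potential [1] need not fill the sample evenly. Tree-like lattices are the main testing ground for this question, because their localization transition can be solved by a recursion [2]. On random regular graphs (RRG), theory and numerics indicate that extended states are ergodic [3].

Tikhonov and Mirlin [4], following indications in Ref. [5], found that a finite Cayley tree behaves differently. The moments of the intensity at its root scale as $P_q\propto N^{-\tau_q}$, with a bifractal spectrum. They obtained the exponents from the velocity selection of a travelling front. At large connectivity $K$ and for $K^{1/2}\ll W\ll K$, their result becomes

$$
\tau_q=\begin{cases}(2-\alpha)q-1,& q\le 1/2,\\ \alpha(q-1),& q\ge 1/2,\end{cases}
\qquad \alpha=2-\frac{2\ln W}{\ln K}. \tag{1}
$$

This theory was extended to all sites of the tree [6] and recast in terms of directed polymers and replica symmetry breaking [7]. An analogous intermediate phase was proved for the $\mathbb H^{2|2}$ model on finite trees [8]. Delocalization and mobility edges on the infinite tree were established in Refs. [9,10]. These derivations use the fact that removing a site splits a tree into independent branches.

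A Cayley tree differs from an RRG in two respects: it has a boundary, and it has no loops. Hyperbolic lattices separate the two features, since they have an extensive boundary as well as loops of arbitrarily large size. Their Anderson transition has been studied numerically with closed boundaries [11], by field theory [12], and through Husimi trees, which retain a recursion [13]. Becker and Oltman [14] proved absolutely continuous spectrum on the infinite lattice with five squares at each vertex. These works do not determine the eigenfunction intensities in a finite sample with a free boundary. To our knowledge, no fractal exponent has been derived for the delocalized phase of such a sample.

In this paper we prove Eq. (1), with an error $O(\ln\ln K/\ln K)$ in the exponents, for the one-orbital Anderson model on graphs with loops. On planar graphs of large degree, including hyperbolic lattices, we obtain it for all $q>0$ (Theorem 2). On a tree with up to $W^{1-\gamma}$ arbitrary extra links per site inside the layers, we obtain it for $0<q\le 1+c$, with $c>0$ depending only on the fixed number $\gamma>0$ (Theorem 1). The front equation is replaced by a deterministic growth estimate and an inequality for resonances at the boundary.

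## II. Wave function statistics at the root: Analytical approach

### A. Model

Consider a graph with $N$ sites divided into layers $L_0=\{o\},L_1,\dots,L_n$. Links join sites of the same layer or of consecutive layers. The neighbours of $v\in L_r$ in $L_{r-1}$, $L_r$ and $L_{r+1}$ are its *parents*, *lateral neighbours* and *children*. A child is *private* if it has only one parent. The *height* of $v$ is $h(v)=n-r$. We assume:

**(G1)** Every site except the root $o$ has one or two parents. Every site has at most $D$ lateral neighbours.

**(G2)** Every site outside $L_n$ has at most $K$ children, and at least $K/2$ private children.

Then $(K/2)^n\le |L_n|\le K^n$ and $N\le 2K^n$. One example is a Cayley tree with arbitrary graphs of degree at most $D$ placed on its layers. Hyperbolic lattices are treated in Sec. III.

The Hamiltonian is $H=A+V$. Here $A$ is the adjacency matrix, and the potentials $V_x$ are independent and uniform on $J=[-W/2,W/2]$. We fix $\gamma\in(0,1/2)$ and assume

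$$
\Delta:=\max(\sqrt K,D)\le W^{1-\gamma},\qquad W\le K,\qquad K\ge K_0(\gamma). \tag{2}
$$

Let $E_k,\psi_k$ be the eigenvalues and normalized eigenfunctions. For an interval $I\subset[-W/4,W/4]$ of any positive length, define

$$
P_q(y)=\frac{W}{|I|}\,\mathbb E\sum_{E_k\in I}|\psi_k(y)|^{2q}. \tag{3}
$$

Up to the normalization of the density of states, this is the moment $P_q$ of Ref. [4]. Ergodicity would mean $P_q\sim N^{1-q}$.

We put

$$\lambda=K/W,\qquad s=1-\gamma/2,\qquad s'=1-\gamma/4,\qquad \epsilon=\ln\ln K/\ln K,$$

so that $\lambda^2=K^\alpha$. The constants $C\ge1$ and $b,c>0$ depend only on $\gamma$, while $C_K$ may also depend on $K$. The values of $C$ and $C_K$ may change from line to line. "Large" $n$ or $h$ means above a threshold depending on $K$ and $\gamma$. All energies $E$ in the estimates satisfy $|E|\le W/4$, and $\|\cdot\|$ is the Euclidean or operator norm.

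### B. Spectral averaging

For a set of sites $\Lambda$, let $G_\Lambda=(H_\Lambda-E)^{-1}$, where $H_\Lambda$ is the restriction of $H$. This inverse exists almost surely, and we extend it by zero outside $\Lambda$. For $x\in\Lambda$ set

$$
\Phi_x=\delta_x-G_{\Lambda\setminus x}A\delta_x,\qquad 
\sigma_x=E+\langle A\delta_x,G_{\Lambda\setminus x}A\delta_x\rangle .
$$

Neither depends on $V_x$. Unless $\Lambda$ is specified, it is the whole graph. The Schur complement formula and differentiation give

$$
G_\Lambda(\cdot,x)=\frac{\Phi_x}{V_x-\sigma_x},\qquad \frac{d\sigma_x}{dE}=\|\Phi_x\|^2 . \tag{4}
$$

Fix all potentials except $V_x$. Apart from finitely many values of $V_x$, the eigenvalues whose eigenfunctions do not vanish at $x$ are the solutions of $\sigma_x(E)=V_x$. The eigenfunctions are $\pm\Phi_x/\|\Phi_x\|$. Changing variables from $V_x$ to $E$ yields the standard identity [15]

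$$
\mathbb E\sum_k\psi_k(x)^2F(E_k,\psi_k)=\frac1W\int dE\;\mathbb E\Big[\mathbf 1_{\sigma_x\in J}\,F\Big(E,\frac{\Phi_x}{\|\Phi_x\|}\Big)\Big] \tag{5}
$$

for $F\ge0$ even in its second argument. In particular,

$$
P_q(y)=\frac1{|I|}\int_I dE\;\mathbb E\big[\mathbf 1_{\sigma_y\in J}\,\|\Phi_y\|^{2-2q}\big]. \tag{6}
$$

Equation (5) holds with any real symmetric matrix in place of $A$. Summing over $x$ gives Wegner's bound: the mean number of eigenvalues in any interval $I'$ is at most $|I'|/W$ times the size of the matrix.

By Eq. (6), our task is to show that $\|\Phi_y\|$ is roughly $\lambda^{h(y)}$.

### C. Upper bound from fractional moments

For $1/K\le t\le 1/(8\Delta)$, let $g_t=\sum_{m\ge0}(tA)^m$. The weight $w(v)=(4Kt)^{h(v)}\ge1$ satisfies

$$tAw\le(\tfrac14+tD+8Kt^2)\,w\le \tfrac12 w,$$

where the three terms come from children, lateral neighbours and parents. The Schur test and summation of the series give

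$$
\|g_t\|\le2,\qquad \sum_x g_t(v,x)\le 2(4Kt)^{h(v)} . \tag{7}
$$

Put $p_0=1-1/\ln K$. For $s\le p\le p_0$, put $t_p=(2/W)^p/(1-p)$. By Eq. (2), $t_p\ge1/K$ and $t_p\Delta\le 2K^{-\gamma/4}\ln K\le1/8$. The following lemma is the fractional-moment expansion of Aizenman and Molchanov [16].

**Lemma 1.** *For every $\Lambda$, $\mathbb E|G_\Lambda(x,z)|^p\le t_p\,g_{t_p}(x,z)$. For $z\notin\Lambda$, the function $\varphi_z=\delta_z-G_\Lambda A\delta_z$ obeys $\mathbb E|\varphi_z(x)|^p\le g_{t_p}(z,x)$.*

*Proof.* The average of $|V_x-\sigma|^{-p}$ over $V_x$ is at most $t_p$ for every real $\sigma$. Subadditivity of $|\cdot|^p$ and $g_t=1+tAg_t$ show that the first bound for $\Lambda$ implies the second for $\Lambda$. By Eq. (4), the second bound for $\Lambda\setminus x$ implies the first for $\Lambda$. Induct on $|\Lambda|$. ∎

We need three consequences. Since $\|\Phi\|^p\le\sum_x|\Phi(x)|^p$, Eq. (7) gives $\mathbb E\|\Phi_y\|^p\le2(4Kt_p)^{h(y)}$ for every $\Lambda$. At the boundary, Markov's inequality therefore yields

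$$
\mathbb P(\|\Phi_x\|>R)\le 2R^{-1/2}\qquad(x\in L_n,\ R\ge1). \tag{8}
$$

Next, $4Kt_{p_0}\le 8e\lambda\ln K$ and $(16e\lambda\ln K)^{1/p_0}\le C\lambda\ln K$. Hence, for $h=h(y)\ge1$,

$$
\mathbb E\|\Phi_y\|^{p_0}\le (C\lambda\ln K)^{p_0h}. \tag{9}
$$

Finally, $\mathbb E|\sigma_y-E|^s\le t_s\langle A\delta_y,g_{t_s}A\delta_y\rangle\le 6Kt_s$. As $\sigma_y\notin J$ requires $|\sigma_y-E|>W/4$,

$$
\mathbb P(\sigma_y\notin J)\le CKW^{-2s}\le CW^{-\gamma}\le 1/4 . \tag{10}
$$

### D. Growth of solutions

A lower bound on $\|\Phi_y\|$ must exclude destructive interference between paths. For later use we allow free values on a small set of sites.

A *cone* with apex $y$, of height $h=h(y)\ge1$, is a disjoint union $\mathcal C=\Lambda\cup Z$ consisting of $y$ and some of its descendants, such that:

- $y\in Z$ and $d:=|Z|\le Kh$;
- all neighbours of sites of $\Lambda$ lie in $\mathcal C$;
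- every site of $\mathcal C\setminus L_n$ has at least $K/4$ private children in $\Lambda$.

The whole graph is a cone with $Z=\{o\}$. A *solution* is a real function $\Phi$ on $\mathcal C$ with $(H-E)\Phi=0$ at the sites of $\Lambda$. Almost surely the solutions form a space of dimension $d$, and $\Phi=\sum_{z\in Z}\Phi(z)\varphi_z$.

Sites with a single parent are the basis of unique continuation on planar graphs [17,18]. Here they give a quantitative estimate, valid for every realization of the potential.

**Lemma 2.** *Let $\kappa=K/(16W^s)$. Every solution satisfies, for every $v\in\mathcal C$,*

$$
\sum_{x\in\mathcal C\cap L_n}|\Phi(x)|^s\ \ge\ \kappa^{h(v)}|\Phi(v)|^s . \tag{11}
$$

*Proof.* Let $m_r=\sum_{v\in\mathcal C\cap L_r}|\Phi(v)|^s$ and $m_{n+1}=0$. If $z\in\Lambda$ is a private child of $v$, the equation at $z$ gives

$$
|\Phi(v)|^s\le W^s|\Phi(z)|^s+\sum_{z'\ \text{lateral to}\ z}|\Phi(z')|^s+\sum_{z'\ \text{child of}\ z}|\Phi(z')|^s .
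$$

Sum over all such pairs with $v\in\mathcal C\cap L_r$. By (G1) and $D\le W^s$,

$$
\tfrac K4\, m_r\le 2W^s m_{r+1}+2m_{r+2}\qquad(r<n).
$$

Since $K\le W^{2s}$, we have $2W^s\kappa+2\kappa^2\le K/4$. Backward induction on $r$ gives $m_r\le\kappa^{r-n}m_n$. ∎

### E. Resonances at the boundary

The sum in Eq. (11) could in principle consist of many small terms. We show that resonances prevent this, following the general idea of resonant delocalization [9]. A resonance at $x$ is accessible only if $\sigma_x\in J$. The next lemma arranges this by resampling a neighbourhood of $x$.

Let $\Lambda$ be any set of sites, $x\in\Lambda\cap L_n$, and $R\ge1$. Let $U$ consist of $x$ and its neighbours in $\Lambda$. We write $\mathbb E_U$ and $\mathbb P_U$ for averaging over the potentials in $U$ only. With $\sigma_x$ and $\Phi_x$ defined in $\Lambda$, set

$$
\mathcal U_x=\{\sigma_x\in J,\quad |V_x-\sigma_x|\ge W/100,\quad \|\Phi_x\|\le R\}.
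$$

**Lemma 3.** *Let $f=\|B_1\|/\|B_2\|$, where $B_1$ and $B_2\not\equiv0$ are vector-valued polynomials in the potentials, affine in each potential. There is a random variable $\mu\ge0$, not depending on the potentials in $U$, such that*

$$
\mathbb P(f>R\mu)\le C_KR^{-1/2},\qquad \mathbb E_U[f^a\mathbf 1_{\mathcal U_x}]\ge \mu^a/C_K\quad(0<a\le1). \tag{12}
$$

*Proof.* We start with an elementary small-ball estimate (compare Ref. [19]). If $B$ is a scalar affine function on $J$, then $|B(v)|\ge |v-v_0|\max_J|B|/W$, where $v_0\in J$ minimizes $|B|$. The average of $|B|^{-1/2}$ is therefore at most $3(\max_J|B|)^{-1/2}$.

Now let $B$ be vector-valued and affine in each of the $\nu=|U|\le D+3$ potentials in $U$. Let $B^*$ be the maximum of $\|B\|$ over these potentials. Project $B$ onto its direction at a maximum point, and apply the scalar estimate to one variable at a time. For $B^*>0$ this gives $\mathbb E_U\|B\|^{-1/2}\le3^\nu (B^*)^{-1/2}$, so

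$$
\mathbb P_U(\|B\|<B^*/T)\le 3^\nu T^{-1/2}. \tag{13}
$$

Next we estimate $\mathbb P_U(\mathcal U_x)$. The block of $G_{\Lambda\setminus x}$ on $U\setminus x$ equals $(V+A'-E)^{-1}$, where the symmetric matrix $A'$ does not depend on the potentials in $U$. The quantity $|\sigma_x-E|$ is at most $D+2$ times the norm of this block. Wegner's bound gives

$$\mathbb P_U(\sigma_x\notin J)\le 8(D+2)^2/W^2\le1/10.$$

Also $\mathbb P_U(|V_x-\sigma_x|<W/100)\le1/50$.

Call $x$ *regular* if $\mathbb P_U(\|\Phi_x\|>R)\le1/10$. In that case $\mathbb P_U(\mathcal U_x)\ge3/4$. By Eq. (8), $x$ fails to be regular with probability at most $20R^{-1/2}$.

Set $\mu=B_1^*/B_2^*$ if $x$ is regular, and $\mu=0$ otherwise. Equation (13) for $B_2$ gives the first claim. For regular $x$, Eq. (13) for $B_1$ gives $f\ge\mu/(16\cdot9^\nu)$ with $\mathbb P_U$-probability at least $3/4$. This event meets $\mathcal U_x$ with $\mathbb P_U$-probability at least $1/2$, which gives the second claim. ∎

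We can now prove the central estimate. For a cone with apex $y$, define

$$
M=\min\{\|\Phi\|:\ \Phi\text{ is a solution},\ \Phi(y)=1\}.
$$

It depends only on the potentials in $\Lambda$.

**Proposition 4.** *For every cone of large height $h$ and every $T\ge1$,*

$$
\mathbb P(M<\lambda^h/T)\le C^hT^{-b}. \tag{14}
$$

*Proof.* Let $\ell_x$ be the diagonal entries of the orthogonal projection onto the solution space. Then

$$
\ell_x=\max_{\|\Phi\|=1}\Phi(x)^2,\qquad \sum_{x\in\mathcal C}\ell_x=d, \tag{15}
$$

where the maximum is over solutions.

Let $\mathcal H$ be the matrix $H-E$ with rows in $\Lambda$ and columns in $\mathcal C$, and let $\mathcal H_x$ be the same matrix without column $x$. The projection is $1-\mathcal H^{\mathsf T}(\mathcal H\mathcal H^{\mathsf T})^{-1}\mathcal H$, so

$$\ell_x=\det(\mathcal H_x\mathcal H_x^{\mathsf T})/\det(\mathcal H\mathcal H^{\mathsf T}).$$

By the Cauchy–Binet formula, both determinants are sums of squares of minors. Each minor is affine in each potential. Thus Lemma 3 applies to $f=\sqrt{\ell_x}$ for $x\in\Lambda\cap L_n$ and provides a variable $\mu_x$.

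Call $x\in\Lambda\cap L_n$ *bad* if $\sqrt{\ell_x}>R\mu_x$. Call all other sites of $\mathcal C\cap L_n$ *good*.

*Step 1: the good sites have a small sum of $\sqrt{\ell_x}$.* Take $x\in\Lambda\cap L_n$. Fix all potentials except $V_x$, with $\sigma_x\in J$ and $\|\Phi_x\|\le R$. Write $\ell(v)$ for the value of $\ell_x$ at $V_x=v\in J$.

If $\ell(v)>0$, there is a solution $\Phi$ at $V_x=v$ with $\Phi(x)=1$ and $\|\Phi\|=\ell(v)^{-1/2}$. The function $\Phi_x$, which vanishes on $Z$, is a solution at $V_x=\sigma_x$ and also equals 1 at $x$. Therefore

$$(1-\omega)\Phi_x+\omega\Phi\quad\text{is a solution at}\quad V_x=(1-\omega)\sigma_x+\omega v .$$

It equals 1 at $x$, and for $0\le\omega\le\sqrt{\ell(v)}$ its norm is at most $R+1\le 2R$.

Hence $\ell_x\ge1/(4R^2)$ on a subinterval of $J$ of length $\sqrt{\ell(v)}\,|v-\sigma_x|$. If $|v-\sigma_x|\ge W/100$, the average of $\ell_x$ over $V_x$ is thus at least $\sqrt{\ell(v)}/(400R^2)$. Averaging over $v$ and the other potentials in $U$, and using Eq. (12), we obtain

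$$
\mathbb E_U\,\ell_x\ \ge\ \frac{\mathbb E_U[\sqrt{\ell_x}\,\mathbf 1_{\mathcal U_x}]}{400R^2}\ \ge\ \frac{\mu_x}{C_KR^2}.
$$

Sites of $Z$ contribute at most $d$ to the sum of $\sqrt{\ell_x}$. By Eq. (15),

$$\mathbb E\sum_{\rm good}\sqrt{\ell_x}\le d+R\sum_x\mathbb E\mu_x\le C_KR^3d.$$

Outside an event of probability $C_Kd/R$ this sum is at most $R^4$. Then every solution satisfies

$$
\sum_{\rm good}|\Phi(x)|\le R^4\|\Phi\| . \tag{16}
$$

*Step 2: the bad sites can be discarded.* Put $\theta=1-s/s'$ and $t=t_{s'}^{s/s'}$. Then $1/K\le t\le CW^{-s}\le1/(8\Delta)$. Since $g$ is a sum over walks, subadditivity gives $g_{t_{s'}}(z,x)^{s/s'}\le g_t(z,x)$.

For $z\in Z$, let $Y_z=\sum_{\rm bad}|\varphi_z(x)|^s$. Hölder's inequality, Lemma 1 and Eqs. (12) and (7) give

$$
\mathbb EY_z\le C_KR^{-\theta/2}\sum_xg_t(z,x)\le C_KR^{-\theta/2}C^h\kappa^{h(z)} .
$$

Outside an event of probability $C_Kd^2C^hR^{-\theta/2}$, we therefore have $Y_z\le\kappa^{h(z)}/(2d)$ for all $z\in Z$. Every solution then obeys

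$$
\sum_{\rm bad}|\Phi(x)|^s\le\sum_{z\in Z}|\Phi(z)|^sY_z\le\frac12\sum_{x\in\mathcal C\cap L_n}|\Phi(x)|^s ,
$$

where we applied Lemma 2 to each $z$. Applying it also to $y$ gives $\sum_{\rm good}|\Phi(x)|^s\ge\kappa^h|\Phi(y)|^s/2$.

There are at most $K^h$ good sites, and $K^{1-1/s}\kappa^{1/s}=16^{-1/s}\lambda$. By Hölder's inequality,

$$
\sum_{\rm good}|\Phi(x)|\ge(\lambda/C)^h|\Phi(y)| . \tag{17}
$$

*Step 3.* For large $h$, the factors $C_K$ and $d\le Kh$ can be absorbed into $C^h$. Equations (16) and (17) then give $M\ge(\lambda/C)^hR^{-4}$ outside an event of probability $C^hR^{-\theta/2}$. For $T\ge C^h$, choose $R^4=T/C^h$. This proves Eq. (14) with $b=\theta/8$ and a larger $C$. For $T<C^h$ the bound is trivial. ∎

### F. Distribution of intensities and scaling of moments

**Theorem 1.** *Assume (G1), (G2) and Eq. (2), and let $\alpha$ and $\tau_q$ be given by Eq. (1). For large $n$, uniformly in the graph, in $W$ and in $I$:*

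*(a) We have $3/4\le P_1(o)\le1$. The eigenfunctions with $\psi_k(o)^2$ outside $[N^{-\alpha-C\epsilon},N^{-\alpha+C\epsilon}]$ contribute at most $e^{-n}$ to $P_1(o)$.*

*(b) For $0<q\le1+c$,*
$$N^{-\tau_q-C\epsilon}\le P_q(o)\le N^{-\tau_q+C\epsilon}.$$

*(c) For $q>1+c$, we have $N^{-\tau_q-Cq\epsilon}\le P_q(o)\le N^{-c\alpha+C\epsilon}$.*

*Proof.* For the cone formed by the whole graph, $M=\|\Phi_o\|$. Equations (9) and (14) imply that

$$
(\lambda/C)^n\le\|\Phi_o\|\le(C\lambda\ln K)^n \tag{18}
$$

with probability at least $1-e^{-n}$. Since $\ln N=n[\ln K+O(1)]$, Eq. (18) means $\|\Phi_o\|^2=N^{\alpha+O(\epsilon)}$. Part (a) follows from Eqs. (5) and (10). Restricting Eq. (6) to the event (18) gives all the lower bounds for $q\ge1/2$.

*Upper bounds.* Put $q_1=1-p_0/2=1/2+1/(2\ln K)$. For $q_1\le q\le1$, the bound follows from Eqs. (6) and (9) and Jensen's inequality.

For $q<q_1$, Hölder's inequality and Wegner's bound give $P_q\le N^{1-q/q_1}P_{q_1}^{q/q_1}$. The resulting exponent is $1-(2-\alpha)q+O(\epsilon)$. This equals $-\tau_q+O(\epsilon)$ also for $1/2\le q\le q_1$.

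Integrating Eq. (14) gives $\mathbb E(\lambda^n/\|\Phi_o\|)^{b/2}\le1+C^n$. By Jensen's inequality, this proves the upper bound for $1\le q\le1+c$ with $c=b/4$. For larger $q$, use $P_q\le P_{1+c}$.

*Lower bound for $q<1/2$.* Choose $x$ uniformly in $L_n$, independently of the potential, and set $\xi=W^n|\Phi_o(x)|$. Lemma 2 gives $\mathbb E\xi^s\ge16^{-n}$. Lemma 1 and Eq. (7) give $\mathbb E\xi^{s'}\le C^n$. For any $a>0$,

$$\mathbb E\xi^s\le a^s+(\mathbb E\xi^{s'})^{s/s'}\,\mathbb P(\xi>a)^\theta .$$

Taking $a^s=16^{-n}/2$, we find $\mathbb P(\xi\ge C_1^{-n})\ge C_1^{-n}$ for some $C_1\ge2$ depending only on $\gamma$.

Apply Lemma 3 on the whole graph, with $R=C_1^{4n}$, to

$$f=|\Phi_x(o)|=|\Phi_o(x)|\,|G(o,o)/G(x,x)| .$$

This is the modulus of a ratio of two cofactors of $H-E$. Consider the events $f>R\mu$, $|G(x,x)|>R$ and $|G(o,o)|<1/R$. Each has probability at most $C_KR^{-1/2}$, by Eq. (12), Eq. (4) and the bound on $\mathbb E|\sigma_o-E|^s$, respectively. For large $n$, it follows that with probability at least $C_1^{-n}/2$,

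$$\mu\ge (C_1W)^{-n}R^{-3}\ge(CW)^{-n}.$$

Finally, insert $1\ge\sum_{x\in L_n}\psi_k(x)^2$ into Eq. (3) and use Eq. (5) at each $x$. On $\mathcal U_x$ we have $\|\Phi_x\|^{-2q}\ge1/R$, so Eq. (12) gives

$$
P_q(o)\ge\frac{|L_n|}{R}\,\inf_{E\in I}\mathbb E\big[f^{2q}\mathbf 1_{\mathcal U_x}\big]\ge (K/C)^nW^{-2qn}.
$$

The right side is $N^{-\tau_q+O(\epsilon)}$. ∎

In particular, fix $\delta>0$ and take $K$ large but fixed, with $K^{1/2+\delta}\le W\le K^{1-\delta}$ and $D\le\sqrt K$. Applying the theorem with $\gamma=\delta$ gives

$$N^{-1+\delta}\le P_2(o)\le N^{-c\delta}.$$

The eigenfunctions seen from the root are thus neither ergodic nor localized, however the lateral links are arranged.

## III. Wave function statistics on planar lattices: All moments and all sites

Higher moments are sensitive to rare large intensities, so they require a stronger bound than Eq. (14). We obtain one under an additional geometric condition.

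Choose one parent for each site other than $o$. This defines a spanning tree, and we write $\mathcal T(y)$ for its subtree consisting of $y$ and the sites below $y$. A site of $\mathcal T(y)$ is *exposed* if it has a neighbour outside $\mathcal T(y)$.

**(G3)** For some such spanning tree, every $\mathcal T(y)$ has at most $K/4$ exposed sites in each layer.

### A. Planar graphs

**Lemma 5.** *Let an infinite connected simple graph have a locally finite embedding in the plane, and let all its degrees lie between $3K/4$ and $K$, with $K\ge24$. Then every ball, layered by the distance from its centre, satisfies (G1)–(G3) with $D=2$.*

This includes the Cayley tree and every regular tiling of the hyperbolic plane with $K\ge 24$ polygons at each vertex.

*Proof.* We work in the infinite graph. Bonnefont, Golénia and Keller [18, Theorem 1.1(a)] proved that if all degrees in such a planar graph are at least 6, then every site other than the centre has one or two parents and at most two lateral neighbours. This is (G1).

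We use one topological fact. Three infinite paths that share only their starting point divide the plane into three sectors, each bounded by two of the paths. Hence a connected set of sites avoiding the paths cannot be adjacent to all three of them away from their starting point.

Every site has at least two children and at most two parents. By Hall's theorem, each layer can be matched into the next. The sites of a layer therefore start disjoint infinite outward paths.

Suppose that $v\in L_r$ had three non-private children, so that $r\ge1$. Continue from $v$ through these children along disjoint paths. The set $(L_0\cup\dots\cup L_r)\setminus v$ is connected, avoids the paths, and is adjacent to all three children. This is impossible. So every site has at least $3K/4-6\ge K/2$ private children, which is (G2).

Now take any spanning tree as above. Suppose that $\mathcal T(y)$ had three exposed sites in one layer. Join them within the tree and continue each to infinity through private children. This gives three paths from a common point in an earlier layer, each containing one of the exposed sites. The complement of $\mathcal T(y)$ is connected through the root, avoids the paths, and is adjacent to all three sites. This is again impossible, which proves (G3). ∎

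### B. Independent branches

Under (G3), each $\mathcal T(v)$ with $h(v)\ge1$ is a cone, with $Z$ consisting of $v$ and the exposed sites. Denote its minimal norm by $M_v$. The values on $Z$ are free in the definition of $M_v$. The variables $M_v$ for disjoint subtrees are therefore exactly independent, although loops connect the subtrees.

**Theorem 2.** *Assume (G1)–(G3) and Eq. (2). Let $y$ be any site of large height $h$.*

*(a) With probability at least $1-\exp(-e^{h/(2\ln K)})$, every eigenfunction with $|E_k|\le W/4$ satisfies*
$$\psi_k(y)^2\le(CW/K)^{2h}.$$

*(b) For each $q\ge1$ and all $h\ge h_0(K,\gamma,q)$,*
$$\tfrac12\,(C\lambda\ln K)^{-2h(q-1)}\le P_q(y)\le2\,(\lambda/C)^{-2h(q-1)} .$$

*Together with Theorem 1, this gives, for every $q>0$ and $n\ge n_0(K,\gamma,q)$,*

$$
\left|\frac{\ln P_q(o)}{\ln N}+\tau_q\right|\le C(1+q)\frac{\ln\ln K}{\ln K}. \tag{19}
$$

*Proof.* We first show that $\Phi_y$ must spread into many disjoint subtrees. Take $v\in\mathcal T(y)$ with $h(v)\ge1$. At least $K/4$ private children $z$ of $v$ are not exposed in $\mathcal T(v)$. For each of them, the equation at $z$ gives a site $v'\in\mathcal T(v)$ with

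$$|\Phi_y(v')|\ge\frac{|\Phi_y(v)|}{W+D+K}\ge\frac{|\Phi_y(v)|}{3K}.$$

Here $v'$ is $z$ itself, a lateral neighbour of $z$, or a child of $z$.

Each $v'$ arises from at most $D+2$ choices of $z$, and $K/[4(D+2)]\ge3$ by Eq. (2). So there are at least three distinct sites $v'$. They lie in two layers, so two of them share a layer and have disjoint subtrees.

Iterate this $j=\lfloor h/\ln K\rfloor$ times, starting from $\Phi_y(y)=1$. We obtain $2^j$ sites with pairwise disjoint subtrees, at most $2j$ layers below $y$, at each of which $|\Phi_y|\ge(3K)^{-j}$.

The number of sites of $\mathcal T(y)$ within $2j$ layers of $y$ is at most $2K^{2j}\le2e^{2h}$. All of them have large height. Take $T=(Ce^4)^{h/b}$, with the constants of Eq. (14). Each of these sites then satisfies $M_v<\lambda^{h(v)}/T$ with probability at most $e^{-4h}$.

By independence and a union bound, the probability that this inequality holds at all members of some family of $2^j$ such sites with disjoint subtrees is at most

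$$(2e^{2h}e^{-4h})^{2^j}\le\exp(-2^j).$$

Outside this event, the family constructed above contains a site $v$ with $M_v\ge\lambda^{h-2j}/T$. The restriction of $\Phi_y$ to $\mathcal T(v)$ is a solution, so $\|\Phi_y\|\ge(3K)^{-j}M_v$. Since $(3K\lambda^2)^j\le(3K^3)^j\le C^h$, we conclude that

$$
\mathbb P\big(\|\Phi_y\|<(\lambda/C)^h\big)\le\exp(-2^j). \tag{20}
$$

By Eq. (5), the mean number of eigenfunctions violating (a) is at most $\lambda^{2h}\exp(-2^j)$. For large $h$ this is below $\exp(-e^{h/(2\ln K)})$, which proves (a).

The upper bound in (b) follows from Eqs. (6) and (20), because $\|\Phi_y\|\ge1$ on the exceptional event. The lower bound follows from Eqs. (6), (9) and (10). ∎

At distance $r$ from the root, part (b) gives the exponent $(1-r/n)\alpha(q-1)$ for $q\ge1$, with the accuracy of Eq. (19). The linear dependence on position found for trees in Ref. [6] thus holds on hyperbolic lattices for these moments.

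## IV. Summary

We have proved that the Anderson model has a fractal delocalized regime on a broad class of graphs with loops and an extensive boundary. On planar lattices of large degree, its spectrum at the root is the bifractal spectrum (1), up to an error that vanishes with increasing degree. The existence of this regime and its dimension $\alpha$ also survive arbitrary lateral links of degree up to $W^{1-\gamma}$.

We add three comments.

1. Loops alone do not restore ergodicity. Our graphs may have many more independent loops than sites, and the boundary layer may be an expander. What they retain from the tree is a small adjacency norm: the estimate leading to Eq. (7) gives $\|A\|\le4\Delta\ll W$, whereas an RRG has $\|A\|=K$. The boundary sites therefore obey Eq. (8), in line with localization on the canopy graph [20]. Closing the tree into a regular graph requires $D=K-1$, outside the range (2). We have not determined what happens for $D\gtrsim W$.

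2. Condition (G3) was used only to pass from Eq. (14) to Eq. (20). Without it, Theorem 1 fixes the exponents for $q\le1+c$, but gives only unequal power-law bounds on $P_2$.

3. The theorems hold at fixed $K$ as $N\to\infty$, but $K$ must be large, and the exponents are determined only to within $O(\ln\ln K/\ln K)$. We do not prove the finer formula proposed in Ref. [4] for trees of fixed connectivity. Lattices of small degree and the weak-disorder range $W\lesssim\sqrt K$ are not covered.
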